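\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}
\title[Scattering for the radial intercritical wave equation]{A short proof of sharp global well-posedness and scattering for the radial intercritical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dodson's theorem that the defocusing, intercritical wave equation in dimensions $d \geq 4$ is globally well-posed and scatters for radial data in the critical Sobolev space. The proof rests on one multiplier identity, and it bounds the scattering norm polynomially in the size of the data.
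\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of the theorem of Dodson \cite{Dod23b} on the equation
\begin{equation}\label{1.1}
u_{tt} - \Delta u + |u|^{p - 1} u = 0, \qquad (u, u_{t})|_{t = 0} = (u_{0}, u_{1}), \qquad u : \R \times \R^{d} \rightarrow \R.
\end{equation}
The data are radial, and we fix throughout
\begin{equation}\label{1.2}
d \geq 4, \qquad \frac{4}{d - 1} < p - 1 < \frac{4}{d - 2}.
\end{equation}
Thus $p$ lies strictly between the conformal and the energy-critical powers. Put
\begin{equation}\label{1.3}
a = \frac{2}{p - 1}, \qquad s_{c} = \frac{d}{2} - a, \qquad q = \frac{(d + 1)(p - 1)}{2}, \qquad \HH = \dot{H}^{s_{c}}(\R^{d}) \times \dot{H}^{s_{c} - 1}(\R^{d}).
\end{equation}
Then \eqref{1.2} gives $\frac{1}{2} < s_{c} < 1$ and $1 < p < 3$.

The rescaling $u \mapsto \lambda^{a} u(\lambda t, \lambda x)$ preserves the equation, the norm of the data in $\HH$, and the norm of the solution in $L_{t,x}^{q}$. The following result is therefore at the critical regularity. See \cite{LS95} and the introduction of \cite{Dod23b} for a discussion of sharpness.

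\begin{theorem}\label{t1}
Assume \eqref{1.2}. Then \eqref{1.1} is globally well-posed and scatters for all radial $(u_{0}, u_{1}) \in \HH$. If $\| (u_{0}, u_{1}) \|_{\HH} \leq A$, the solution obeys
\begin{equation}\label{1.4}
\| u \|_{L_{t,x}^{q}(\R \times \R^{d})} \leq C(d, p) \big( A + A^{\frac{p + 1}{3 - p}} \big).
\end{equation}
\end{theorem}

We write $f(u) = |u|^{p - 1} u$, $\vec{u} = (u, u_{t})$, $r = |x|$, $|\nabla| = \sqrt{-\Delta}$, and
\begin{equation}\label{1.5}
S(t)(u_{0}, u_{1}) = \cos(t |\nabla|) u_{0} + \frac{\sin(t |\nabla|)}{|\nabla|} u_{1}, \qquad \DD F(t) = \int_{0}^{t} \frac{\sin((t - \tau) |\nabla|)}{|\nabla|} F(\tau) \, d\tau.
\end{equation}
These Fourier multipliers preserve the Schwartz class, and Duhamel integrals are taken in the sense of tempered distributions. The operators $\vec{S}(t) = (S(t), \partial_{t} S(t))$ form a unitary group on $\HH$. The terms in Theorem \ref{t1} are understood as in \cite{Dod23b}.

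\begin{definition}[Global well-posedness and scattering]
A solution on an interval $I \ni 0$ is a function $u \in L_{loc}^{q}(I; L^{q}(\R^{d}))$ such that
\begin{equation}\label{1.6}
u = S(t)(u_{0}, u_{1}) - \DD f(u).
\end{equation}
The problem is globally well-posed if there is exactly one solution on $\R$, it satisfies $\vec{u} \in C(\R; \HH)$, and it varies continuously with the data. The solution scatters if for some $(u_{0}^{\pm}, u_{1}^{\pm}) \in \HH$,
\begin{equation}\label{1.7}
\lim_{t \rightarrow \pm \infty} \| \vec{u}(t) - \vec{S}(t)(u_{0}^{\pm}, u_{1}^{\pm}) \|_{\HH} = 0.
\end{equation}
\end{definition}

\begin{remark}
Theorem 1 of \cite{Dod23b} is the same statement with an unspecified function of the size of the data on the right of \eqref{1.4}. That function comes from a compactness argument at fixed $d$ and $p$, and its dependence on $p$ is left implicit there. Our implicit constants depend only on $d$ and $p$. We will also see that $u \in L_{t,x}^{q}$ and $\vec{u} \in L_{t}^{\infty} \HH$ are Lipschitz functions on bounded sets of radial data.
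\end{remark}

\subsection{Outline of previous results}
Local well-posedness and small data scattering in $\HH$ are due to Lindblad and Sogge \cite{LS95}. For large data of finite conformal energy, decay and scattering go back to Strauss \cite{Stra68} and Ginibre and Velo \cite{GV87}.

The decay required of the data was later reduced. Yang \cite{Yan19} did this using the multipliers $r^{\gamma}(\partial_{t} + \partial_{r})$ of Dafermos and Rodnianski \cite{DR10}, for data whose energy with weight $(1 + |x|)^{\gamma}$ is finite for a suitable $\gamma > 1$. Shen \cite{She19a}, \cite{She19b} reached some weights with $\gamma < 1$, using an inward/outward energy theory and, for radial solutions, integration along characteristics. All of these large data results assume finite energy, which general data in $\HH$ do not have.

The large data theory for radial data in the critical Sobolev space is due to Dodson. See \cite{Dod21}, \cite{Dod18} for $d = 3$, \cite{Dod23a} for the conformal power in dimensions $d \geq 4$, and \cite{Dod23b} for the range \eqref{1.2}. The last of these contains the only earlier proof in that range that we know of. It splits the data into a small piece and a piece of finite conformal energy, in the spirit of the Fourier truncation method \cite{Bou98}, \cite{KPV00}. The growth of the conformal energy is then controlled by localized Morawetz and local energy decay estimates. Dimensions $d \geq 6$ need a different splitting of the equation and a modified small data theory. Finally, a profile decomposition makes the bound uniform on bounded sets of data.

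The argument closest to ours is the one for data in a critical $L^{1}$-based Besov space in \cite{Dod22} and \cite[Section 3]{Dod23b}. There the entire free wave is subtracted from $u$, the conformal energy of the remainder is estimated, and $p < 3$ makes the resulting inequality sublinear. This gives a bound that is polynomial in the Besov norm.

\subsection{Outline of the argument}
Write $u = v + w$, where $w = S(t)(u_{0}, u_{1})$. Then $v$ has zero data and
\begin{equation}\label{1.8}
v_{tt} - \Delta v + f(v) = f(v) - f(v + w) = O(|v|^{p - 1} |w| + |w|^{p}).
\end{equation}
The conformal multiplier has coefficients that grow in $t$. Using it on \eqref{1.8} calls for a rate of decay of $w$ in time, and data in $\HH$ provide no such rate. We use instead the multiplier
\begin{equation}\label{1.9}
r^{\gamma} \Big( \partial_{t} + \partial_{r} + \frac{d - 1}{2r} \Big) v, \qquad \gamma = 2 - 2 s_{c} \in (0, 1).
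\end{equation}
Its coefficients do not depend on $t$, and for this $\gamma$ the associated energy is scale invariant. Consequently $w$ enters only through weighted space-time norms that are controlled by $\| (u_{0}, u_{1}) \|_{\HH}$. The identity bounds $\iint r^{1 - 2s_{c}} |v|^{p + 1} \, dx \, dt$, and this quantity absorbs the right side of \eqref{1.8} because $2(p - 1) < p + 1$. It also bounds $r^{-\frac{1}{2} - s_{c}} v$ in $L_{t,x}^{2}$ and, through the flux on outgoing cones, $r^{a} v$ in $L_{t,x}^{\infty}$. H\"older's inequality then gives \eqref{1.4}. With the nonlinear term omitted, the same identity gives the linear estimate needed for local existence and continuous dependence.

The splitting and the use of $p < 3$ are taken from Dodson's Besov space argument, and the multiplier identity is the radial case of the one in \cite{DR10} and \cite[Section 4]{Yan19}. What we add is the observation that this identity, applied to $v$ with the scale invariant exponent, closes for all radial data in $\HH$.

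Section two recalls the linear estimates, and section three proves the multiplier estimate. Section four contains the local theory. Theorem \ref{t1} is proved in section five. Beyond textbook facts, the only result quoted without proof is Strichartz's original inequality, which is used only for uniqueness.

\section{Weighted Strichartz estimates}
For a time interval $I$, equip $I \times \R^{d}$ with the scale invariant measure
\[
d\nu = |x|^{-d - 1} \, dx \, dt = r^{-2} \, dr \, d\omega \, dt.
\]
Let $X^{m}(I)$, $2 \leq m \leq \infty$, and $N(I)$ be the Banach spaces of real-valued functions, radial in $x$, with norms
\begin{equation}\label{2.1}
\| u \|_{X^{m}(I)} = \| r^{a} u \|_{L^{m}(d\nu)}, \qquad \| F \|_{N(I)} = \| r^{a + 2} F \|_{L^{2}(d\nu)}.
\end{equation}
Let $X = X^{2} \cap X^{\infty}$, with the sum of the two norms. By H\"older's inequality,
\begin{equation}\label{2.2}
\| u \|_{X^{m}} \leq \| u \|_{X}, \qquad 2 \leq m \leq \infty.
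\end{equation}
Since $a = \frac{d}{2} - s_{c}$, $aq = d + 1$ and $q > 2$,
\begin{equation}\label{2.3}
\| u \|_{X^{2}} = \| r^{-\frac{1}{2} - s_{c}} u \|_{L_{t,x}^{2}}, \qquad \| F \|_{N} = \| r^{\frac{3}{2} - s_{c}} F \|_{L_{t,x}^{2}}, \qquad \| u \|_{X^{q}} = \| u \|_{L_{t,x}^{q}}.
\end{equation}
Since $ap = a + 2$ and $|f(u) - f(\tilde{u})| \leq p (|u|^{p - 1} + |\tilde{u}|^{p - 1}) |u - \tilde{u}|$, H\"older's inequality also gives
\begin{equation}\label{2.4}
\| f(u) \|_{N} = \| u \|_{X^{2p}}^{p}, \qquad \| f(u) - f(\tilde{u}) \|_{N} \leq p \big( \| u \|_{X^{2p}}^{p - 1} + \| \tilde{u} \|_{X^{2p}}^{p - 1} \big) \| u - \tilde{u} \|_{X^{2p}}.
\end{equation}

Free waves are controlled by the radial Sobolev inequality (see \cite{CO09}) and the linear Morawetz estimate. Both are well known, as is the use of weighted norms like \eqref{2.1} in small data problems; see \cite{Hid07}, \cite{FW11}. We include the short proofs.

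\begin{lemma}\label{l1}
For radial $g$ and $0 < \sigma < 1$,
\begin{align}
\| r^{a} g \|_{L^{\infty}(\R^{d})} &\lesssim \| g \|_{\dot{H}^{s_{c}}}, \label{2.5} \\
\| r^{-\frac{1}{2} - \sigma} e^{\pm i t |\nabla|} g \|_{L_{t,x}^{2}(\R \times \R^{d})} &\lesssim_{\sigma} \| g \|_{\dot{H}^{\sigma}}. \label{2.6}
\end{align}
\end{lemma}
\begin{proof}
By density we may assume $\hat{g} \in C_{0}^{\infty}(\R^{d} \setminus \{ 0 \})$. Let $j(|\xi|)$ be the Fourier transform of surface measure on the unit sphere, so that $|j(\rho)| \lesssim (1 + \rho)^{-\frac{d - 1}{2}}$ and
\[
e^{\pm i t |\nabla|} g(x) = c \int_{0}^{\infty} e^{\pm i t \rho} j(r \rho) \hat{g}(\rho) \rho^{d - 1} \, d\rho.
\]
At $t = 0$, the Cauchy--Schwarz inequality and a change of variables give
\[
|g(x)|^{2} \lesssim r^{2 s_{c} - d} \| g \|_{\dot{H}^{s_{c}}}^{2} \int_{0}^{\infty} |j(\rho)|^{2} \rho^{d - 1 - 2 s_{c}} \, d\rho.
\]
The integral converges because $\frac{1}{2} < s_{c} < \frac{d}{2}$, which proves \eqref{2.5}. By Plancherel's theorem in $t$, the square of the left side of \eqref{2.6} is a constant multiple of
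\[
\int_{0}^{\infty} \! \int_{0}^{\infty} |j(r \rho)|^{2} |\hat{g}(\rho)|^{2} \rho^{2d - 2} r^{d - 2 - 2 \sigma} \, dr \, d\rho = c' \| g \|_{\dot{H}^{\sigma}}^{2} \int_{0}^{\infty} |j(r)|^{2} r^{d - 2 - 2 \sigma} \, dr.
\]
The last integral converges because $0 < \sigma < \frac{d - 1}{2}$.
\end{proof}

\begin{corollary}\label{c1}
For radial $(u_{0}, u_{1}) \in \HH$, and for $F \in N(I)$ with $I$ bounded,
\begin{align}
\| S(t)(u_{0}, u_{1}) \|_{X(\R)} &\lesssim \| (u_{0}, u_{1}) \|_{\HH}, \label{2.7} \\
\Big\| \int_{I} \vec{S}(-\tau)(0, F(\tau)) \, d\tau \Big\|_{\HH} &\lesssim \| F \|_{N(I)}. \label{2.8}
\end{align}
If $I = [0, T]$ and $v = \DD F$, then $\vec{v} \in C(I; \HH)$ and
\begin{equation}\label{2.9}
\| v \|_{X^{\infty}(I)} + \sup_{t \in I} \| \vec{v}(t) \|_{\HH} \lesssim \| F \|_{N(I)}.
\end{equation}
\end{corollary}
\begin{proof}
Estimate \eqref{2.7} follows from \eqref{2.5} at each time and \eqref{2.6} with $\sigma = s_{c}$. Next, \eqref{2.3} and \eqref{2.6} with $\sigma = 1 - s_{c}$ show that for radial Schwartz functions $g_{0}, g_{1}$,
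\[
\int_{I} \int_{\R^{d}} |F| \, |S(\tau)(g_{0}, g_{1})| \, dx \, d\tau \lesssim \| F \|_{N(I)} \big( \| g_{0} \|_{\dot{H}^{1 - s_{c}}} + \| g_{1} \|_{\dot{H}^{-s_{c}}} \big).
\]
The components of the integral in \eqref{2.8} are the radial distributions $-\int_{I} \frac{\sin(\tau |\nabla|)}{|\nabla|} F \, d\tau$ and $\int_{I} \cos(\tau |\nabla|) F \, d\tau$, so \eqref{2.8} follows by duality. Finally, $\vec{v}(t) = \vec{S}(t) \int_{0}^{t} \vec{S}(-\tau)(0, F(\tau)) \, d\tau$. Applying \eqref{2.8} on subintervals of $I$, and then \eqref{2.5}, gives the continuity of $\vec{v}$ and \eqref{2.9}.
\end{proof}

For uniqueness we need one unweighted estimate, which requires no symmetry.

\begin{theorem}[Strichartz \cite{Stri77}]\label{t2}
Let $q_{0} = \frac{2(d + 1)}{d - 1}$ and $q_{0}' = \frac{2(d + 1)}{d + 3}$. Then, uniformly in $T$,
\begin{equation}\label{2.10}
\| \DD F \|_{L^{q_{0}}([0, T] \times \R^{d})} \lesssim \| F \|_{L^{q_{0}'}([0, T] \times \R^{d})}.
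\end{equation}
\end{theorem}

\section{Weighted energy and Morawetz estimate}
The next proposition is the main estimate. The case $\kappa = 0$ says that $\DD$ maps $N$ boundedly into $X$. The case $\kappa = 1$ says that a defocusing term in the equation only improves this bound.

\begin{proposition}\label{p1}
Let $0 < T < \infty$, $F \in N([0, T])$, $v = \DD F$, and $\kappa \in \{ 0, 1 \}$. Then $v \in X([0, T])$ and
\begin{equation}\label{3.1}
\| v \|_{X}^{2} + \kappa \| v \|_{X^{p + 1}}^{p + 1} \lesssim \| F + \kappa f(v) \|_{N}^{2}.
\end{equation}
All norms are taken over $[0, T]$, and the constant does not depend on $T$.
\end{proposition}
\begin{proof}
Suppose first that $F \in C_{0}^{\infty}((0, T) \times \R^{d})$. Then $v$ is smooth and radial, has compact support in $[0, T] \times \R^{d}$, and vanishes near $t = 0$.\medskip

\noindent \emph{Step 1: the identity.} Set $G = F + \kappa f(v)$, $\psi = r^{\frac{d - 1}{2}} v$, $L = \partial_{t} + \partial_{r}$, $\underline{L} = \partial_{t} - \partial_{r}$, and
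\[
\gamma = 2 - 2 s_{c} \in (0, 1), \qquad \mu = \frac{(d - 1)(d - 3)}{4} > 0, \qquad \beta = \frac{(d - 1)(p - 1)}{2} > 2.
\]
For $r > 0$, the equation $v_{tt} - \Delta v + \kappa f(v) = G$ reads
\begin{equation}\label{3.2}
\underline{L} L \psi + \mu r^{-2} \psi + \kappa r^{-\beta} |\psi|^{p - 1} \psi = r^{\frac{d - 1}{2}} G.
\end{equation}
Define the nonnegative densities
\[
P = r^{\gamma} (L \psi)^{2}, \qquad Q = \mu r^{\gamma - 2} \psi^{2} + \frac{2 \kappa}{p + 1} r^{\gamma - \beta} |\psi|^{p + 1}.
\]
Multiplying \eqref{3.2} by $2 r^{\gamma} L \psi$, and using $Lr = 1$ and $\underline{L} r = -1$, we get
\begin{equation}\label{3.3}
\begin{split}
\underline{L} P + L Q &+ \gamma r^{\gamma - 1} (L \psi)^{2} + \mu (2 - \gamma) r^{\gamma - 3} \psi^{2} \\
&+ \frac{2 \kappa (\beta - \gamma)}{p + 1} r^{\gamma - \beta - 1} |\psi|^{p + 1} = 2 r^{\gamma + \frac{d - 1}{2}} G \, L \psi.
\end{split}
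\end{equation}
The right side is at most $\gamma r^{\gamma - 1} (L \psi)^{2} + \gamma^{-1} r^{\gamma + d} G^{2}$. Our choice of $\gamma$ means that $\gamma + d = 2a + 2 = a(p + 1)$, and hence
\[
r^{\gamma - 3} \psi^{2} = \frac{|r^{a} v|^{2}}{r^{2}}, \qquad r^{\gamma - \beta - 1} |\psi|^{p + 1} = \frac{|r^{a} v|^{p + 1}}{r^{2}}, \qquad r^{\gamma + d} G^{2} = \frac{|r^{a + 2} G|^{2}}{r^{2}}.
\]
Thus, for some $c = c(d, p) > 0$,
\begin{equation}\label{3.4}
\partial_{t}(P + Q) + \partial_{r}(Q - P) + c \, \frac{|r^{a} v|^{2} + \kappa |r^{a} v|^{p + 1}}{r^{2}} \leq \frac{1}{\gamma} \frac{|r^{a + 2} G|^{2}}{r^{2}}.
\end{equation}

\noindent \emph{Step 2: integration.} For $\tau \leq T$, integrate \eqref{3.4} with respect to $dr \, dt$ over
\[
\Omega_{\tau} = \{ (t, r) : 0 < t < T, \ r > 0, \ t - r < \tau \}.
\]
The boundary term at $t = 0$ vanishes, and the one at $t = T$ is nonnegative. There is no contribution from $r = 0$, since $P, Q = O(r^{\gamma + d - 3})$ there. The outgoing ray $t - r = \tau$ contributes the integral of $(P + Q) - (Q - P) = 2P$ with respect to $r$. Therefore, with $r_{0} = \max \{ 0, -\tau \}$,
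\begin{equation}\label{3.5}
\int_{r_{0}}^{T - \tau} \rho^{\gamma} |L \psi(\tau + \rho, \rho)|^{2} \, d\rho + \iint_{\Omega_{\tau}} \big( |r^{a} v|^{2} + \kappa |r^{a} v|^{p + 1} \big) \frac{dr \, dt}{r^{2}} \lesssim \| G \|_{N}^{2}.
\end{equation}
Since $\Omega_{T}$ is the whole strip, taking $\tau = T$ gives $\| v \|_{X^{2}}^{2} + \kappa \| v \|_{X^{p + 1}}^{p + 1} \lesssim \| G \|_{N}^{2}$.

Now fix $t \in [0, T]$ and $r > 0$, and take $\tau = t - r$. The initial point $(\tau + r_{0}, r_{0})$ of the ray lies on $\{ r = 0 \}$ or on $\{ t = 0 \}$, so $\psi$ vanishes there. Since $\gamma < 1$, the Cauchy--Schwarz inequality and \eqref{3.5} give
\begin{equation}\label{3.6}
|\psi(t, r)| \leq \int_{r_{0}}^{r} |L \psi(\tau + \rho, \rho)| \, d\rho \lesssim \Big( \int_{0}^{r} \rho^{-\gamma} \, d\rho \Big)^{1/2} \| G \|_{N} \lesssim r^{\frac{1 - \gamma}{2}} \| G \|_{N}.
\end{equation}
As $r^{a} v = r^{\frac{\gamma - 1}{2}} \psi$, this says that $\| v \|_{X^{\infty}} \lesssim \| G \|_{N}$. So \eqref{3.1} holds for smooth $F$.\medskip

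\noindent \emph{Step 3: general $F$.} Choose radial $F_{n} \in C_{0}^{\infty}((0, T) \times \R^{d})$ converging to $F$ in $N$, and let $v_{n} = \DD F_{n}$. By the case $\kappa = 0$ applied to differences, $(v_{n})$ is a Cauchy sequence in $X$. By \eqref{2.9} its limit is $v$. Then \eqref{2.2} and \eqref{2.4} show that $v_{n} \rightarrow v$ in $X^{p + 1}$ and $f(v_{n}) \rightarrow f(v)$ in $N$. Hence \eqref{3.1} passes to the limit for both values of $\kappa$.
\end{proof}

\section{Local well-posedness}
The next two lemmas follow the usual pattern, as in \cite{LS95}. From here on, $\eta > 0$ is a sufficiently small constant depending only on $d$ and $p$.

\begin{lemma}[Existence]\label{l2}
For radial $(u_{0}, u_{1}) \in \HH$ there are $T > 0$ and a solution $u \in X([0, T])$ of \eqref{1.1}. Moreover, for any $T < \infty$, a solution in $X([0, T])$ with these data satisfies $\vec{u} \in C([0, T]; \HH)$.
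\end{lemma}
\begin{proof}
Let $w = S(t)(u_{0}, u_{1})$. By \eqref{2.7}, \eqref{2.2} and dominated convergence, $\| w \|_{X^{2p}([0, T])} \leq \eta$ for some $T > 0$. Let $\Phi(u) = w - \DD f(u)$. By Proposition \ref{p1} with $\kappa = 0$ and \eqref{2.4}, on the closed ball of radius $2 \eta$ in $X^{2p}([0, T])$ we have
\begin{equation}\label{4.1}
\| \Phi(u) \|_{X^{2p}} \leq \eta + C \eta^{p}, \qquad \| \Phi(u) - \Phi(\tilde{u}) \|_{X^{2p}} \leq C \eta^{p - 1} \| u - \tilde{u} \|_{X^{2p}}.
\end{equation}
So $\Phi$ is a contraction of this ball and has a fixed point $u$. Since $f(u) \in N$, Proposition \ref{p1} and \eqref{2.7} give $u \in X \subset L_{t,x}^{q}$. Any solution in $X$ has $f(u) \in N$, so the last assertion follows from Corollary \ref{c1}.
\end{proof}

\begin{lemma}[Uniqueness]\label{l3}
Two solutions $u, \tilde{u} \in L^{q}([0, T] \times \R^{d})$ with the same data coincide. They need not be assumed radial.
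\end{lemma}
\begin{proof}
Divide $[0, T]$ into finitely many intervals $[t_{j}, t_{j + 1}]$ on which both solutions have $L_{t,x}^{q}$ norm at most $\eta$. Suppose inductively that $z = u - \tilde{u}$ vanishes for $t \leq t_{j}$. For $R > T$ let
\[
K = \{ (t, x) : t_{j} < t < t_{j + 1}, \ |x| < R - t \}.
\]
Since $K$ is bounded and $q > q_{0}$, we have $z \in L^{q_{0}}(K)$. By finite propagation speed for the linear equation, $z = -\DD \big( 1_{K} (f(u) - f(\tilde{u})) \big)$ on $K$. Since $\frac{1}{q_{0}'} = \frac{p - 1}{q} + \frac{1}{q_{0}}$, Theorem \ref{t2} and H\"older's inequality give
\begin{equation}\label{4.2}
\| z \|_{L^{q_{0}}(K)} \lesssim \| f(u) - f(\tilde{u}) \|_{L^{q_{0}'}(K)} \lesssim \eta^{p - 1} \| z \|_{L^{q_{0}}(K)}.
\end{equation}
Thus $z = 0$ on $K$. As $R$ is arbitrary, $z$ vanishes for $t \leq t_{j + 1}$.
\end{proof}

\section{Scattering when $d \geq 4$}
We now use Proposition \ref{p1} with $\kappa = 1$ to bound solutions of any size.

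\begin{theorem}[A priori bound]\label{t3}
Let $u \in X([0, T])$, $T < \infty$, solve \eqref{1.1} with radial data satisfying $\| (u_{0}, u_{1}) \|_{\HH} \leq A$. Then, uniformly in $T$,
\begin{equation}\label{5.1}
\| u \|_{X([0, T])} \lesssim A + A^{\frac{p + 1}{3 - p}}.
\end{equation}
\end{theorem}
\begin{proof}
Write $u = v + w$, where $w = S(t)(u_{0}, u_{1})$ and $v = -\DD f(u)$. By \eqref{2.7}, $\| w \|_{X} \lesssim A$. Since $f(u) \in N$, Proposition \ref{p1} applies with $F = -f(u)$. It shows that
\[
\mathcal{E} = \| v \|_{X}^{2} + \| v \|_{X^{p + 1}}^{p + 1}
\]
is finite, and that
\begin{equation}\label{5.2}
\mathcal{E} \lesssim \| f(v) - f(v + w) \|_{N}^{2} \lesssim \big\| |r^{a} v|^{p - 1} |r^{a} w| + |r^{a} w|^{p} \big\|_{L^{2}(d\nu)}^{2}.
\end{equation}
Because $1 < p < 3$, the exponent $m = \frac{2(p + 1)}{3 - p}$ lies in $(2, \infty)$. It satisfies $\frac{1}{2} = \frac{p - 1}{p + 1} + \frac{1}{m}$, so by H\"older's inequality and \eqref{2.2},
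\begin{equation}\label{5.3}
\mathcal{E} \lesssim \| v \|_{X^{p + 1}}^{2(p - 1)} \| w \|_{X^{m}}^{2} + \| w \|_{X^{2p}}^{2p} \lesssim A^{2} \mathcal{E}^{\frac{2(p - 1)}{p + 1}} + A^{2p}.
\end{equation}
The power of $\mathcal{E}$ on the right equals $1 - \frac{3 - p}{p + 1} < 1$. Young's inequality therefore gives
\[
\mathcal{E} \lesssim A^{\frac{2(p + 1)}{3 - p}} + A^{2p}.
\]
Since $\| u \|_{X} \lesssim A + \mathcal{E}^{1/2}$ and $1 < p < \frac{p + 1}{3 - p}$, this proves \eqref{5.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By time reversal it suffices to consider $t \geq 0$.\medskip

\noindent \emph{Global existence and scattering.} Let $T_{+}$ be the supremum of those $T$ for which there is a solution in $X([0, T])$. By Lemmas \ref{l2} and \ref{l3}, $T_{+} > 0$, and these solutions are restrictions of one solution $u$ on $[0, T_{+})$. By Theorem \ref{t3} and monotone convergence, \eqref{5.1} holds on $[0, T_{+})$. In particular $f(u) \in N([0, T_{+}))$. By \eqref{1.6} and \eqref{2.8}, for $t < t' < T_{+}$,
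\begin{equation}\label{5.4}
\| \vec{S}(-t') \vec{u}(t') - \vec{S}(-t) \vec{u}(t) \|_{\HH} \lesssim \| f(u) \|_{N([t, T_{+}))},
\end{equation}
and the right side tends to zero as $t \nearrow T_{+}$. So $\vec{S}(-t) \vec{u}(t)$ converges in $\HH$ to a radial pair $(u_{0}^{+}, u_{1}^{+})$.

If $T_{+} < \infty$, apply Lemma \ref{l2} at time $T_{+}$ with data $\vec{S}(T_{+})(u_{0}^{+}, u_{1}^{+})$. Joining the resulting solution to $u$ gives a solution in $X([0, T])$ for some $T > T_{+}$, which is a contradiction. Hence $T_{+} = \infty$. Since $\vec{S}(t)$ is unitary, the convergence just proved is \eqref{1.7}. The bound \eqref{1.4} follows from \eqref{5.1}, \eqref{2.2} and \eqref{2.3}. Lemmas \ref{l2} and \ref{l3} give the continuity of $\vec{u}$ and uniqueness.\medskip

\noindent \emph{Continuous dependence.} Let $u$ and $\tilde{u}$ be solutions with radial data of norm at most $A$, and let $z = u - \tilde{u}$. By \eqref{5.1} we can divide $[0, \infty)$ into at most $C(d, p, A)$ intervals $I_{j}$, with left endpoints $t_{j}$, on each of which both solutions have $X^{2p}$ norm at most $\eta$. Apply Corollary \ref{c1}, Proposition \ref{p1} with $\kappa = 0$, and \eqref{2.4} to Duhamel's formula started at $t_{j}$. Their constants do not depend on the length of the interval, so for every $j$,
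\begin{equation}\label{5.5}
\| z \|_{X(I_{j})} + \sup_{t \in I_{j}} \| \vec{z}(t) \|_{\HH} \lesssim \| \vec{z}(t_{j}) \|_{\HH} + \eta^{p - 1} \| z \|_{X(I_{j})}.
\end{equation}
The last term is finite and can be absorbed on the left. Iterating over $j$ gives
\begin{equation}\label{5.6}
\| z \|_{L_{t,x}^{q}([0, \infty) \times \R^{d})} + \sup_{t \geq 0} \| \vec{z}(t) \|_{\HH} \leq C'(d, p, A) \| \vec{z}(0) \|_{\HH},
\end{equation}
which completes the proof.
\end{proof}

\begin{remark}
The hypothesis $d \geq 4$ was used through $\mu > 0$ in \eqref{3.4} and $p < 3$ in \eqref{5.3}. The hypothesis $\frac{1}{2} < s_{c} < 1$ was used in section two, and through $0 < \gamma < 1$ in section three. The argument as written therefore does not cover the three dimensional or conformal results of \cite{Dod18}, \cite{Dod21}, \cite{Dod23a}.
\end{remark}

\end{document}
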